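\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\eqd}{\overset{D}{=}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Characterisation of Mass-Stationarity by Preserving Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last and Thorisson showed that a diffuse random measure on $\bR^d$ is
mass-stationary exactly when its law is unchanged by preserving shifts against
stationary independent backgrounds, and that one extra dimension takes care of
atoms. This note gives a short self-contained proof. It rests on a single
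involution, the exchange of the origin with a second location, and needs no
stationary version, no Palm theory and no disintegration.
\end{abstract}

\section{Introduction}

A random measure is mass-stationary if, loosely speaking, the origin behaves
like a location sampled from the measure itself. One then expects that the law
is not affected when the origin is moved by a rule that preserves the mass.
Last and Thorisson \cite[Theorems 7 and 8]{LT14} proved that this invariance
characterises mass-stationarity, provided the rule may consult a stationary
independent background and, if there are atoms, an extra coordinate. We regard
this as the main result of their paper.

To see the idea of our proof, think of a finite random measure and sample two
locations from it independently. They can be exchanged without changing the
joint law. If the first is as good an origin as the true one, then the origin
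too can be exchanged with a sampled location. This symmetry is Mecke's equation
\cite{Mecke67}. The same reasoning works for an infinite measure inside a large
box. Two applications of the symmetry then give invariance under every
preserving shift.

The aim of this note is to prove the characterisation in this way, in the full
$\sigma$-finite generality of \cite{LT14}. Section~2 contains the definitions
and the link to Mecke's equation. Section~3 treats diffuse measures and
Section~4 general ones. These sections use only Tonelli's theorem, the quantile
transform and a Borel bijection between a cube and an interval. Section~5 is a
supplement, not needed for the main proof, which condenses the two construction
theorems \cite[Theorems 2 and 3]{LT14}. Section~6 compares our proof with the
original.

We close the introduction by crediting the earlier work on which we draw.
Backgrounds and randomly placed grids were introduced for point processes by
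Thorisson \cite{Thor99}; see \cite{LT11} for a survey. They can be dispensed
with for simple point processes \cite{HL05} and for diffuse measures on the
line with infinite mass on both half-lines \cite{LMT14}. The shifts in
Example~1, which are part of the statement to be proved, come from \cite{LT14},
and so does the idea of averaging over their parameter. The equivalence of
mass-stationarity and Mecke's equation is due to Last and Thorisson
\cite[Theorem 6.3]{LT09}. Invariance of Palm measures under preserving
allocations goes back to Mecke \cite{Mecke75}; see also
\cite[Theorem 4.1]{LT09}. The closest relative of our Lemma~2 is Khezeli's
re-rooting theorem \cite[Section 3.3]{Khezeli}. He also starts from Mecke's
equation, in the form of a mass transport principle. He first treats absolutely
continuous kernels and then reduces to that case by constructing a doubly
stochastic transport function. We need neither step. What is offered here is
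thus a shorter route to known theorems.

\section{Preliminaries on mass-stationarity}

Let $(\Omega,\mathcal F,\bP)$ be a measure space, not necessarily of finite
mass, and let $\bE$ denote the integral with respect to $\bP$. Let $\xi$ be a
locally finite random measure on $\bR^d$. Its shifts are given by
$\theta_s\xi(B)=\xi(B+s)$, so that
\[
\int h(t)\,\theta_s\xi(dt)=\int h(t-s)\,\xi(dt).
\]
Let $X$ be a random element of an arbitrary measurable space carrying a jointly
measurable action of $\bR^d$, also written $\theta_s$. Put $W=(X,\xi)$ and let
shifts act componentwise. For a possible value $w$ of $W$, write $\xi_w$ for its
measure component. As in \cite{LT14}, where the pair is called
$(X^\circ,\xi^\circ)$, we assume that the law of $W$ is $\sigma$-finite and that
$0$ lies in the support of $\xi$ a.e.

Test functions are measurable with values in $[0,\infty]$, so integrals may be
interchanged freely. A quotient with denominator $0$ is read as $0$, and
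$\lambda$ is Lebesgue measure.

Let $C\subset\bR^d$ be a bounded Borel set with $\lambda(C)>0$ and
$\lambda(\partial C)=0$. Almost every $u\in C$ is an interior point, and for
such $u$ we have $0<\xi(C-u)<\infty$. Given $W$, let $U$ be uniform on $C$, and
given $(W,U)$, let $V$ have law $\xi(\,\cdot\mid C-U)$. The pair $W$ is
\emph{mass-stationary} if $(\theta_VW,U+V)\eqd(W,U)$ for every such $C$. Written
out, this says that for all test functions $f$,
\begin{equation}\label{ms}
\bE\int_C\int_{C-u}\frac{f(\theta_sW,u+s)}{\xi(C-u)}\,\xi(ds)\,du
=\bE\int_C f(W,u)\,du .
\end{equation}

For a test function $g(w,s)$ put
\[
\br{g}_W=\bE\int g(W,s)\,\xi(ds),\qquad g^*(w,s)=g(\theta_sw,-s).
\]
The involution $g\mapsto g^*$ exchanges the roles of the locations $0$ and $s$.
\emph{Mecke's equation} for $W$ is the statement that
\begin{equation}\label{mecke}
\br{g^*}_W=\br{g}_W\qquad\text{for all test functions }g.
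\end{equation}

\begin{lemma}\label{L1}
The following are equivalent: \emph{(i)} $W$ is mass-stationary;
\emph{(ii)} equation \eqref{ms} holds for the cubes $C=[0,n)^d$, $n\in\bN$;
\emph{(iii)} $W$ satisfies Mecke's equation.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), fix $g$, and apply \eqref{ms} to
$f(w,u)=\int_{C-u}g(w,t)\,\xi_w(dt)$. This gives
\begin{multline*}
\bE\int_C\int_{C-u}\int_{C-u}
\frac{g(\theta_sW,t-s)}{\xi(C-u)}\,\xi(dt)\,\xi(ds)\,du\\
=\bE\int\lambda\bigl(C\cap(C-t)\bigr)\,g(W,t)\,\xi(dt).
\end{multline*}
Since $g^*(\theta_sW,t-s)=g(\theta_tW,s-t)$, replacing $g$ by $g^*$ on the left
only swaps the names $s$ and $t$. Hence the right-hand side is the same for $g$
and $g^*$. Divide it by $n^d$ and let $n\to\infty$. As
\[
n^{-d}\lambda\bigl(C\cap(C-t)\bigr)=\prod_{j=1}^d(1-|t_j|/n)^+\uparrow1,
\]
monotone convergence yields (iii).

Assume (iii). Given $C$ and $f$ as in \eqref{ms}, put
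\[
g(w,s)=\int 1_C(u)1_C(u+s)\,\frac{f(w,u)}{\xi_w(C-u)}\,du .
\]
The substitution $u\mapsto u+s$ shows that
\[
g^*(w,s)=\int 1_C(u)1_C(u+s)\,\frac{f(\theta_sw,u+s)}{\xi_w(C-u)}\,du .
\]
So $\br{g^*}_W$ and $\br{g}_W$ are the two sides of \eqref{ms}, and (i) follows.
\end{proof}

\section{Characterisation in the diffuse case}

A \emph{stationary independent background} is a random element $Y$ of another
space with a measurable action of $\bR^d$, such that the law of $(Y,W)$ is the
product of a shift-invariant probability measure $\nu$ and the law of $W$. It
may live on an extension of $\Omega$. (Allowing $\sigma$-finite $\nu$ would
change nothing below.) A measurable $\bR^d$-valued map $\pi$ is a
\emph{preserving shift} if, for each value of $(Y,\xi)$, the allocation
\[
\tau(s)=s+\pi(\theta_sY,\theta_s\xi),\qquad s\in\bR^d,
\]
satisfies $\xi(\tau\in\cdot)=\xi$. It need not be invertible. The invariance
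property in question is
\begin{equation}\label{inv}
\theta_{\pi(Y,\xi)}(Y,W)\eqd(Y,W).
\end{equation}

\begin{example}[{\cite[Example 1]{LT14}}]
Fix $n\in\bN$, put $C=[0,n)^d$, and let $\varphi\colon C\to[0,1)$ be any Borel
bijection with Borel inverse. For a probability measure $\mu$ on $C$, let
$F_\mu(x)=\mu(\varphi\le x)$ and let $F_\mu^{-1}\colon[0,1)\to[0,1)$ be its
left- or right-continuous generalised inverse. Define
\[
\psi^\mu_r(u)=\varphi^{-1}\circ F_\mu^{-1}
\bigl((F_\mu(\varphi(u))+r)\bmod 1\bigr),\qquad u\in C,\ r\in[0,1).
\]
This is jointly measurable in $(\mu,r,u)$. The map
$\varphi^{-1}\circ F_\mu^{-1}$ takes the uniform law to $\mu$, and rotations
modulo $1$ preserve the uniform law. Therefore
\begin{equation}\label{sample}
\text{for each $u$, the map $r\mapsto\psi_r^\mu(u)$ takes the uniform law to $\mu$.}
\end{equation}
If $\mu$ is diffuse, then $F_\mu$ is continuous, so $F_\mu\circ\varphi$ takes
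$\mu$ to the uniform law. In that case
\begin{equation}\label{pres}
\text{for each $r$, the map $u\mapsto\psi_r^\mu(u)$ preserves $\mu$.}
\end{equation}

Let $\bR^d$ act on $C$ by $\theta_sy=(y+s)\bmod n$, coordinatewise, and let the
background $Y^{(n)}$ be uniform on $C$. (In \cite{LT14} it is recorded as the
field $(\theta_sY^{(n)})_{s\in\bR^d}$, which carries the same information.) Put
\[
\pi_r^{(n)}(y,\xi)=\psi_r^\mu(y)-y,\qquad\text{where }
\mu=(\theta_{-y}\xi)(\,\cdot\mid C),
\]
and $\pi_r^{(n)}(y,\xi)=0$ if $\xi(C-y)=0$. The boxes $z+C$, $z\in n\bZ^d-y$,
partition $\bR^d$. The allocation is the identity on boxes without mass, and on
the others it is
\[
\tau(z+u)=z+\psi_r^{(\theta_z\xi)(\,\cdot\,\mid C)}(u),\qquad u\in C.
\]
By \eqref{pres}, $\pi_r^{(n)}$ is preserving when $\xi$ is diffuse.\qed
\end{example}

The following is Theorem~7 of \cite{LT14}.

\begin{theorem}\label{T1}
If $\xi$ is diffuse, then the following are equivalent:
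\begin{itemize}
\item[\emph{(a)}] $W$ is mass-stationary;
\item[\emph{(b)}] \eqref{inv} holds for all stationary independent backgrounds
$Y$ and all preserving shifts $\pi$;
\item[\emph{(c)}] \eqref{inv} holds for $Y=Y^{(n)}$ and $\pi=\pi_r^{(n)}$, for
all $n\in\bN$ and $r\in[0,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{L1} and Lemma~\ref{L2} below show that (a) implies (b), and
Example~1 shows that (b) implies (c). Assume (c), let $C=[0,n)^d$, and
abbreviate $\pi_r=\pi_r^{(n)}(u,\xi)$ for $u\in C$. Since $u+\pi_r\in C$, we
have $\theta_{\pi_r}u=u+\pi_r$. Thus \eqref{inv} reads
\[
\bE\int_C f(\theta_{\pi_r}W,u+\pi_r)\,du=\bE\int_C f(W,u)\,du .
\]
Integrate over $r\in[0,1)$. By \eqref{sample}, $r\mapsto\pi_r$ takes the uniform
law to $\xi(\,\cdot\mid C-u)$, so the result is \eqref{ms}. Now (a) follows from
Lemma~\ref{L1}.
\end{proof}

The remaining lemma does not require $\xi$ to be diffuse, and its proof allows
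$\pi$ to depend on $X$ as well.

\begin{lemma}\label{L2}
If $W$ satisfies Mecke's equation, then \eqref{inv} holds for all stationary
independent backgrounds $Y$ and all preserving shifts $\pi$.
\end{lemma}

\begin{proof}
First, $Z=(Y,W)$ also satisfies Mecke's equation. Indeed, for a test function
$g(y,w,s)$ put $\bar g(w,s)=\int g(y,w,s)\,\nu(dy)$. Since $\nu$ is
shift-invariant,
$\br{g^*}_Z=\br{(\bar g)^*}_W=\br{\bar g}_W=\br{g}_Z$.

Now regard $\pi$ as a function of $z=(y,w)$ and fix a test function $f(z)$. Let
$B_z$ be the first of the cubes $[-m,m]^d$, $m\in\bN$, that has positive
$\xi_w$-mass (empty if there is none). Put
\[
g(z,t)=f(z)\,\frac{1_{B_z}(t)}{\xi_w(B_z)},\qquad
h(z,t)=g\bigl(\theta_{\pi(z)}z,\,t-\pi(z)\bigr).
\]
Then $\int g(z,t)\,\xi_w(dt)=f(z)$ whenever $\xi_w\ne0$. Using this at $z=Z$
and at $z=\theta_{\pi(Z)}Z$ gives
\[
\br{g}_Z=\bE f(Z),\qquad \br{h}_Z=\bE f(\theta_{\pi(Z)}Z).
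\]
The involution turns the shift of the origin into the allocation:
\[
h^*(Z,s)=h(\theta_sZ,-s)=g\bigl(\theta_{\tau(s)}Z,-\tau(s)\bigr)=g^*(Z,\tau(s)).
\]
As $\tau$ preserves $\xi$, it follows that $\br{h^*}_Z=\br{g^*}_Z$. Mecke's
equation removes both stars, so $\bE f(\theta_{\pi(Z)}Z)=\bE f(Z)$.
\end{proof}

\section{Characterisation in the general case}

We now allow $\xi$ to have atoms. Let $\lambda_1$ be Lebesgue measure on the
line, and for $w=(x,\xi_w)$ put $\hat w=(x,\xi_w\otimes\lambda_1)$. A point
$(s,a)\in\bR^d\times\bR$ acts on $x$ as $\theta_s$, so that
$\theta_{(s,a)}\hat w=\widehat{\theta_sw}$. The following is Theorem~8 of
\cite{LT14}.

\begin{theorem}\label{T2}
The pair $W$ is mass-stationary if and only if
$\hat W=(X,\xi\otimes\lambda_1)$ has property \emph{(b)} of Theorem~\ref{T1} on
$\bR^{d+1}$.
\end{theorem}

\begin{proof}
The measure $\xi\otimes\lambda_1$ is diffuse and has $0$ in its support. The
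law of $\hat W$ is $\sigma$-finite because $w$ is a measurable function of
$\hat w$. By Theorem~\ref{T1} and Lemma~\ref{L1}, it therefore suffices to show
that Mecke's equations for $W$ and for $\hat W$ are equivalent.

For a test function $g$ in dimension $d+1$, put
$\bar g(w,s)=\int g(\hat w,(s,a))\,da$. Then
$\br{g}_{\hat W}=\br{\bar g}_W$, and the substitution $a\mapsto-a$ gives
$\br{g^*}_{\hat W}=\br{(\bar g)^*}_W$. Every test function $h(w,s)$ occurs as
some $\bar g$: take $g(\hat w,(s,a))=h(w,s)1_{[0,1]}(a)$. The equivalence
follows.
\end{proof}

\section{Construction of the two versions}

The main proof is complete. This supplement concerns Palm measures themselves,
so here we do quote classical Palm theory (\cite{Mecke67}, in the form stated in
\cite[(2.4) and (2.7)]{LT09}). Each $\sigma$-finite shift-invariant measure $P$
on the space of pairs has a $\sigma$-finite \emph{Palm measure} $Q$, determined
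by
\begin{equation}\label{campbell}
\iint f(\theta_tw,t)\,\xi_w(dt)\,P(dw)=\iint f(w,t)\,dt\,Q(dw).
\end{equation}
Mecke's theorem says that a $\sigma$-finite $Q$ with $Q(\xi_w=0)=0$ arises in
this way if and only if it satisfies \eqref{mecke}.

As in \cite{LT14}, consider only pairs $w$ for which the support of $\xi_w$ has
convex hull $\bR^d$. Put $K=[0,1)^d$ and call $i\in\bZ^d$ \emph{occupied} if
$\xi_w(i+K)>0$. Let $-\sigma(w)$ be the occupied site nearest to $0$, with ties
broken lexicographically, and put
\[
D(w)=\{i\in\bZ^d:\sigma(\theta_iw)=i\}.
\]
If $0$ is occupied, this is its Voronoi cell, which is finite because the
occupied sites also have convex hull $\bR^d$. Otherwise it is empty.

In this section $W=(X,\xi)$ need not have $0$ in its support. Let $W$, a second
pair $W^\circ=(X^\circ,\xi^\circ)$, random vectors $S\in\bZ^d$ and $T\in K$, and
measures $\bP$ and $\bP^\circ$ on $\Omega$ be linked by
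\begin{equation}\label{link}
\theta_{-S}W=\theta_{-T}W^\circ,\qquad S=\sigma(W),\qquad
d\bP^\circ=\frac{\xi(K-S)}{|D^\circ|}\,d\bP,
\end{equation}
where $D^\circ=D(\theta_{-T}W^\circ)$. The construction can be started from
either pair: the condition $S=\sigma(W)$ is the same as $S\in D^\circ$, and the
density is positive and finite. The next result combines Theorems~2 and~3 of
\cite{LT14}.

\begin{theorem}
The following are equivalent.
\begin{itemize}
\item[\emph{(A)}] Under $\bP$, the law of $W$ is $\sigma$-finite and
shift-invariant, and $T$ has conditional law $(\theta_{-S}\xi)(\,\cdot\mid K)$
given $W$.
\item[\emph{(B)}] Under $\bP^\circ$, the pair $W^\circ$ is mass-stationary, $T$
is uniform on $K$ given $W^\circ$, and $S$ is uniform on $D^\circ$ given
$(W^\circ,T)$.
\end{itemize}
If they hold, then $\bP^\circ(W^\circ\in\cdot)$ is the Palm measure of
$\bP(W\in\cdot)$.
\end{theorem}

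\begin{proof}
Assume (A) and let $Q$ be the Palm measure of $\bP(W\in\cdot)$. For a test
function $f(w,t,i)$, let $\bar f(w,t)$ be its average over
$i\in D(\theta_{-t}w)$. Splitting according to the value of $S$, then using
stationarity in each term, and then \eqref{campbell}, we get
\begin{align*}
\bE^\circ f(W^\circ,T,S)
&=\sum_{i\in\bZ^d}\bE\,\frac{1\{i\in D(\theta_{-i}W)\}}{|D(\theta_{-i}W)|}
\int_K f(\theta_t\theta_{-i}W,t,i)\,\theta_{-i}\xi(dt)\\
&=\bE\int_K\bar f(\theta_tW,t)\,\xi(dt)
=\int\!\!\int_K\bar f(w,t)\,dt\,Q(dw).
\end{align*}
By \eqref{campbell}, $0$ is in the support of $\xi_w$ for $Q$-a.e.\ $w$, so
$D(\theta_{-t}w)$ is nonempty for $t$ interior to $K$. The display thus says
that $W^\circ$ has law $Q$ and that $T$ and $S$ are distributed as in (B).
Mass-stationarity follows from Mecke's theorem and Lemma~\ref{L1}.

For the converse we argue as in \cite{LT14}. Assume (B). By Lemma~\ref{L1} and
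Mecke's theorem, $\bP^\circ(W^\circ\in\cdot)$ is the Palm measure of some $P$.
Build from $P$ a second system satisfying \eqref{link} and (A). By the first
part, $(W^\circ,T,S)$ has the same law under $\bP^\circ$ in both systems. By
\eqref{link}, that law determines the law of $(W,T)$ under $\bP$. Hence the
given system satisfies (A) too.
\end{proof}

\section{Final remark on the two proofs}

In \cite{LT14}, the implication from (a) to (b) in Theorem~\ref{T1} is quoted
from \cite[Theorem 7.2]{LT09}. The theory behind it first represents a
mass-stationary pair as the Palm version of a stationary one. Invariance then
comes from an exchange formula and an inverse transport kernel, whose existence
rests on Kallenberg's invariant disintegration theorem \cite{Kall07}; see
Theorems 3.6, 4.1 and 6.3 and Lemma 4.2 of \cite{LT09}. Here that chain is
replaced by the symmetry in $s$ and $t$ in Lemma~\ref{L1} and the identity
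$h^*(Z,s)=g^*(Z,\tau(s))$ in Lemma~\ref{L2}.

In the other direction, \cite{LT14} passes from cubes to general sets through
two further lemmas, one on exchangeability and one on conditioning. No separate
argument is needed here, since the computation leading to Mecke's equation only
ever uses cubes.

\end{document}
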